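\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\hdim}{\dim_{\mathrm{H}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\inte}{\operatorname{int}}

\title{Bases with exactly $m$ expansions at distance of order $1/m$ from $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

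\begin{abstract}
Let $\B_m$ be the set of $q\in(1,2)$ for which some point has exactly $m$ base $q$ expansions. For every $m\geq3$ we show that $\B_m$ contains an open subset of $(2-\frac1{15m},2)$ of full Lebesgue measure. For almost every such $q$, the points with exactly $m$ expansions form a set of Hausdorff dimension at least $md_q-(m-1)$, where $d_q$ is the dimension of the set of points with a unique expansion. The proof adds expansions one at a time. It combines theorems of Hochman and of Corso and Shmerkin with a covering result for slightly supercritical self-similar sets on the line.
\end{abstract}

\section{Introduction}

Fix $q\in(1,2)$ and put $I_q=[0,\frac1{q-1}]$. Every $x\in I_q$ can be written as
$$x=\sum_{i=1}^\infty\epsilon_iq^{-i},\qquad \epsilon_i\in\{0,1\},$$
and any such sequence $(\epsilon_i)$ is called a base $q$ expansion of $x$. Let $\Sigma_q(x)$ be the set of these sequences, and define
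$$\U_q^{(m)}=\{x\in I_q:|\Sigma_q(x)|=m\},\qquad \B_m=\{q\in(1,2):\U_q^{(m)}\neq\emptyset\}.$$
We write $\U_q=\U_q^{(1)}$ and $d_q=\hdim\U_q$. The $k$-Bonacci number $q_k$ is the root in $(1,2)$ of $x^k=x^{k-1}+\dots+x+1$.

The subject goes back to R\'enyi \cite{Renyi} and Parry \cite{Parry}. In every base $q\in(1,2)$ almost every point has a continuum of expansions \cite{Sid03}, and below the Golden Ratio so does every interior point of $I_q$ \cite{EJK}. On the other hand, Glendinning and Sidorov \cite{GS} showed that $d_q\to1$ as $q\to2$.

The sets $\B_m$ were introduced by Sidorov \cite{Sid09}, who proved that $[q_3,2)\subset\B_2$. He also stated that each $\B_m$ contains an interval $(2-\gamma_m,2)$, and asked for bounds on $\gamma_m$. Baker and Bender \cite{BB} questioned the proof of that statement and gave the first explicit intervals in $\B_m$ for $m\geq3$. Using a thickness theorem of Falconer and Yavicoli \cite{FY}, they proved that $\hdim\U_q^{(m)}\geq1-1024m^{20/19}q^{4-k}>0$ whenever
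$$k\geq\left\lceil\tfrac{20}{19}(\log_{1.999}m+24)+4\right\rceil\quad\text{and}\quad|q-q_k|<q_k^{-mk-3}.$$
These intervals lie within $O(m^{-20/19})$ of $2$, and their total length is superexponentially small in $m$.

A dimension count suggests how far one might hope to go. A point with exactly $m$ expansions gives a point in the intersection of $m$ translates of $\U_q$. The expected dimension of such an intersection is $md_q-(m-1)$, and for $m=2$ Baker and Zou \cite{BZ} proved that $\hdim\U_q^{(2)}\leq\max\{0,2d_q-1\}$ for almost every $q$. The expected dimension is positive precisely when $d_q>1-\frac1m$. Along the $k$-Bonacci numbers $1-d_q\sim(2-q)/\log4$, so the expected threshold lies at distance about $(\log4)/m$ from $2$.

Our main result attains the expected dimension, and reaches the expected threshold up to an absolute constant.

\begin{customthm}{A}\label{thm:A}
Let $m\geq2$. Lebesgue almost every $q\in(1.97,2)$ with $d_q>1-\frac1{5m}$ is an interior point of $\B_m$ and satisfies
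$$\hdim\U_q^{(m)}\geq md_q-(m-1),\qquad \liminf_{q'\to q}\hdim\U_{q'}^{(m)}\geq md_q-(m-1).$$
\end{customthm}

For $m=2$ the first inequality is an equality almost everywhere, by \cite{BZ}. Estimating $d_q$ gives the following explicit form.

\begin{customthm}{B}\label{thm:B}
Let $m\geq3$. There is an open subset of $(2-\frac1{15m},2)$ of full Lebesgue measure, every element $q$ of which belongs to $\B_m$ and satisfies
$$\hdim\U_q^{(m)}>1-3m(2-q)>\tfrac45.$$
\end{customthm}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
$m$ & Leftmost interval in \cite[Theorem A]{BB} & $2-\frac1{15m}$\\
\hline
3 & $1.999999999534\ldots$ & $1.9777\ldots$\\
5 & $1.999999999767\ldots$ & $1.9866\ldots$\\
7 & $1.999999999883\ldots$ & $1.9904\ldots$\\
\hline
\end{tabular}
\caption{Location of the intervals in $\B_m$ given by \cite[Theorem A]{BB} and by Theorem \ref{thm:B}.}
\end{table}

The main point of Theorem \ref{thm:B} is the order $1/m$. Thickness loses a power of $m$ in \cite{BB}, and local lemma arguments such as that of Peres and Schlag \cite{PS} lose a logarithm. Both methods treat the $m$ translations as arbitrary, whereas ours uses the arithmetic of a typical base. We fall short of the full expected statement in three respects. We do not reach the whole range $d_q>1-\frac1m$, we exclude a null set of bases, and we prove no upper bounds.

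Section \ref{sec:prelim} collects the tools we need. Theorems \ref{thm:A} and \ref{thm:B} are proved in Sections \ref{sec:A} and \ref{sec:B}.

\section{Preliminaries}\label{sec:prelim}

From now on $q\in(1.97,2)$. For a word $w$ with letters in $\R^s$ we put $\pi_q(w)=\sum_iw_iq^{-i}$. If $w$ has length $n$ we also put $\phi_w(y)=\pi_q(w)+q^{-n}y$.

\subsection{Self-similar measures}

Let $\mathcal A$ be a finite family of words of length $N$ over $\{-1,0,1\}^s$, with repetitions allowed, and let $P$ be a probability vector on $\mathcal A$. If $w^{(1)},w^{(2)},\ldots$ are independent with law $P$, then the law $\nu$ of $\pi_q(w^{(1)}w^{(2)}\cdots)$ is a self-similar measure with ratio $\rho=q^{-N}$. We write $\nu_n$ for the law of $\pi_q(w^{(1)}\cdots w^{(n)})$.

We use three known results. The first is due to Hochman \cite[Theorem 1.5]{Hoch}.

\begin{customthm}{H}\label{thm:H}
Let $(f_i)$ be finitely many similarities of $\R^s$ with common ratio $\rho<1$, whose orthogonal parts have no common invariant subspace other than $\{0\}$ and $\R^s$. Suppose there is $C$ such that, for all $n$, the points $f_{i_1}\circ\dots\circ f_{i_n}(0)$ given by distinct words are $e^{-Cn}$-separated. Then the self-similar measure with weights $P$ has dimension $\min\{s,H(P)/\log(1/\rho)\}$, where $H$ denotes entropy.
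\end{customthm}

The second is due to Erd\H{o}s \cite{Erd} and Kahane \cite{Kah}; see also \cite[Section 2]{Shm14}.

\begin{customthm}{E\&K}\label{thm:EK}
For almost every $\rho\in(0,1)$ and every $c\in(0,1)$ there is $\gamma>0$ such that $\prod_{i\geq0}(1-c\sin^2(\pi\rho^i\xi))=O(|\xi|^{-\gamma})$ as $|\xi|\to\infty$.
\end{customthm}

The third is a special case of the flattening theorem of Corso and Shmerkin \cite{CS}, which extends a theorem of Shmerkin \cite{Shm19} on the line. It requires no separation. For $p>1$ let $S_\delta(\mu)=\sum_Q\mu(Q)^p$, the sum being over a grid of cubes of side $\delta$. The $L^p$ dimension $D_p(\mu)$ of a self-similar measure is defined by $S_\delta(\mu)=\delta^{(p-1)D_p(\mu)+o(1)}$ as $\delta\to0$. It is nonincreasing in $p$.

\begin{customthm}{C\&S}\label{thm:CS}
Let $\mu$ be a self-similar measure on $\R^k$ generated by homotheties with a common ratio. The following holds for all but countably many $p>1$. Suppose that $D_p(\mu)<D_p(\Pi\mu)+1$ for every orthogonal projection $\Pi$ onto a hyperplane. Then for every $\sigma>0$ there is $\epsilon>0$ such that, for all small $\delta$ and all probability measures $\theta$ on the unit cube with $S_\delta(\theta)\leq\delta^\sigma$,
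$$S_\delta(\theta*\mu)\leq\delta^{(p-1)D_p(\mu)+\epsilon}.$$
\end{customthm}

Separation will come from the next lemma.

\begin{lemma}\label{lem:det}
For almost every $q$ and every $s\geq1$ there is $C$ with the following property. If $n\geq1$ and $F_1,\dots,F_s$ are polynomials of degree at most $n$, with coefficients in $\{-2,\dots,2\}^s$ and linearly independent constant terms, then $|\det(F_1(1/q),\dots,F_s(1/q))|\geq e^{-Cn}$.
\end{lemma}

\begin{proof}
The determinant is a polynomial $G$ with $|G(0)|\geq1$, bounded on $\{|z|\leq\frac34\}$ in terms of $s$ only. By Jensen's formula and Cartan's lemma, $\Leb\{z\in[0,0.6]:|G(z)|<\epsilon\}\leq C_s\epsilon^{c_s}$ for some $C_s,c_s>0$. There are at most $5^{s^2(n+1)}$ choices of $G$. For $C$ large, the Borel--Cantelli lemma gives the bound for almost every $q$ and all large $n$. If $q$ is transcendental we can enlarge $C$ to cover the remaining $n$.
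\end{proof}

The \emph{first difference} of two distinct words $w,w'$ of equal length is the first nonzero letter of $w-w'$. A family of words over $\{-1,0,1\}^s$ is \emph{degenerate} if its first differences do not span $\R^s$. The second half of the following proof is the argument of \cite{Shm19}.

\begin{lemma}\label{lem:frostman}
Let $q$ be as in Lemma \ref{lem:det}. Suppose that, for $1\leq k\leq s$, we have $P(\mathcal A')\leq\rho^k$ whenever $\mathcal A'\subset\mathcal A$ is degenerate and $\pi_q(\mathcal A')$ lies within $3s\rho$ of an affine subspace of codimension $k$. Then for every $\epsilon>0$ we have $\nu(B(t,r))=O(r^{s-\epsilon})$ as $r\to0$, uniformly in $t$.
\end{lemma}

\begin{proof}
Let $\Pi$ be an orthogonal projection of rank $k\geq1$, and put $\mu=\Pi\nu$ and $\mu_n=\Pi\nu_n$. We first show that there is $R\geq2$ such that
\begin{equation}\label{eq:smallball}
\mu_n(B(t,\rho^{Rn}))\leq\rho^{kn}\quad\text{for all $t$ and all large $n$.}
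\end{equation}
Let $\mathcal E\subset\mathcal A^n$ be the set of words which contribute to this ball. If $\mathcal E$ were not degenerate, then $s$ pairs of its words would give polynomials as in Lemma \ref{lem:det}, of degree at most $nN$ and with determinant $O(\rho^{(R-1)n})$ at $1/q$. For large $R$ this is impossible. Now fix the first $i<n$ blocks of a word in $\mathcal E$. The possible next blocks form a degenerate family whose values lie within $3s\rho$ of a translate of $\ker\Pi$. They have total weight at most $\rho^k$, and \eqref{eq:smallball} follows.

We now prove by induction on $k$ that $D_p(\mu)=k$ for all $p>1$. Letting $p\to\infty$ in the case $k=s$ gives the lemma. Suppose that $D=D_p(\mu)<k-\sigma$ for some $p$ and some $\sigma>0$. By the inductive hypothesis, Theorem \ref{thm:CS} applies after increasing $p$ if necessary. For a grid cube $Q$ of side $\rho^n$, let $\theta_Q$ be the normalised restriction of $\mu_n$ to $Q$, rescaled to the unit cube. Self-similarity gives
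$$S_{\rho^{(R+1)n}}(\mu)\leq C\sum_Q\mu_n(Q)^pS_{\rho^{Rn}}(\theta_Q*\mu).$$
If $\mu_n(Q)\geq\rho^{(k-\sigma)n}$, then $S_{\rho^{Rn}}(\theta_Q)\leq\rho^{(p-1)\sigma n}$ by \eqref{eq:smallball}. By Theorem \ref{thm:CS} these cubes contribute $O(S_{\rho^n}(\mu)\rho^{Rn((p-1)D+\epsilon)})$. By Young's inequality the other cubes contribute $O(\rho^{(p-1)(k-\sigma)n}S_{\rho^{Rn}}(\mu))$. Both quantities are exponentially smaller than $\rho^{(p-1)D(R+1)n}$, which contradicts the definition of $D$.
\end{proof}

We also need a transversality estimate in the spirit of Solomyak \cite{Sol}.

\begin{lemma}\label{lem:trans}
Let $F(z)=\sum_{i\geq0}f_iz^i$ have coefficients in $\{-2,\dots,2\}$, with $f_0\neq0$ and $|f_3+\dots+f_7|\leq7$. Then $|2F(z)-zF'(z)|\geq\frac1{50}$ for $z=1/q$.
\end{lemma}

\begin{proof}
We may assume that $f_0\geq1$. Then
$$2F(z)-zF'(z)\geq2-2z-\frac{2z^3}{(1-z)^2}+\sum_{i=3}^7(2-f_i)(i-2)z^i.$$
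As $\frac12<z<\frac1{1.97}$, the first three terms add up to more than $-0.095$, and the sum is at least $3\cdot\frac5{128}$.
\end{proof}

\subsection{Forcing words}

A point has a choice of first digit exactly when it lies in the switch region $J_q=[\frac1q,\frac1{q(q-1)}]$. Put $C_q=[q^{-2},\frac1{q-1}-q^{-2}]$, so that $J_q\subset C_q$. For a binary word $w$ let
$$I_w=\{y\in I_q:\phi_v(y)\notin J_q\text{ for every nonempty suffix $v$ of $w$}\}.$$
We call $w$ \emph{safe} if $C_q\subset I_w$, and \emph{forcing} if it is safe and begins with $01$ or $10$. The following facts are immediate from the definitions.
\begin{itemize}
\item If $w$ is safe and $y\in C_q$, then $|\Sigma_q(\phi_w(y))|=|\Sigma_q(y)|$.
\item If $w$ is forcing, then $\phi_w(I_q)\subset C_q$. Hence a finite concatenation of forcing words is forcing, and an infinite one is the unique expansion of a point of $C_q$.
\item A safe word remains safe in all nearby bases, and remains safe when $0$ and $1$ are interchanged.
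\end{itemize}

\begin{lemma}\label{lem:basic}
If $w$ ends with $01$ or $10$, and every run of equal digits in $w$ other than the first has length at most $4$, then $w$ is safe.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider a suffix $0v$. Let $y\in C_q$. Either $v$ has a zero among its first five digits, or $v$ has length at most one. In both cases $\frac1{q-1}-\phi_v(y)\geq q^{-5}>\frac1{32}>\frac{2-q}{q-1}$. Thus $\phi_v(y)<1$, and so $\phi_{0v}(y)\notin J_q$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\W_N$ be the set of forcing words of length $N$. If $d_q>0.9$, then $\lim_{N\to\infty}\frac1N\log|\W_N|\geq d_q\log q$.
\end{lemma}

\begin{proof}
By supermultiplicativity the limit $h$ exists and $|\W_N|\leq e^{hN}$. A safe word is either constant or becomes forcing when its first run is shortened to one digit. So there are at most $(n+2)e^{hn}$ safe words of length $n$.

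Since $I_{wa}=\{y\in I_q:\phi_a(y)\in I_w\setminus J_q\}$, every $I_w$ is an interval. Say that $w$ \emph{splits} if $I_{w0}$ and $I_{w1}$ are both nonempty, in which case $I_w$ contains a neighbourhood of $J_q$. If $w$ and $w0$ both split, then $I_{w0}\supset[\frac1q,1)$. Therefore $I_{w01}\supset(\frac{2-q}{q-1},q-1)\supset C_q$, and $w01$ is safe. Likewise $w10$ is safe if $w$ and $w1$ both split.

Classify the words $v$ of length $n$ with $I_v\neq\emptyset$ by their longest prefix $wa$ for which $w$ and $wa$ both split, using the empty prefix if there is none. There are $O(ne^{hl})$ such prefixes of length $l$. Each has at most $2^{\lceil(n-l)/2\rceil}$ continuations, because afterwards no two consecutive prefixes split. The intervals $\phi_v(I_q)$ cover $\U_q$, so $d_q\log q\leq\max\{h,\frac12\log2\}$. As $d_q\log q>\frac12\log2$, the lemma follows.
\end{proof}

\subsection{A sufficient condition for $q\in\B_m$}

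For a tuple $\mathbf w=(w^1,\dots,w^j)$ of binary words of equal length, let
$$\partial\mathbf w=(w^2-w^1,\dots,w^j-w^1),$$
regarded as a word over $\{-1,0,1\}^{j-1}$, and write $\phi_{\mathbf w}=\phi_{\partial\mathbf w}$. We say that $\mathbf w$ \emph{sends} $t\in\R^{j-1}$ to $\phi_{\mathbf w}^{-1}(t)$. If all the $w^i$ are forcing, we call $\mathbf w$ a \emph{$j$-word}.

Next we describe the initial segments of $j$ expansions of a common point. The empty word is a \emph{$1$-pattern}. From a $j$-pattern $(a^1,\dots,a^j)$ we form new patterns in two ways.
\begin{enumerate}[(i)]
\item Appending a $j$-word gives a $j$-pattern.
\item If $u,u'$ are safe words of length $n$, and $v^2,\dots,v^j$ are forcing words of length $n+1$, then $(a^10u,a^2v^2,\dots,a^jv^j,a^11u')$ is a $(j+1)$-pattern.
\end{enumerate}
The \emph{state} of a pattern $\mathbf a$ is $\phi_{\mathbf a}^{-1}(0)$. The points $\phi_{a^i}(y^i)$ have a common value $x$ exactly when $(y^2-y^1,\dots,y^j-y^1)$ is the state of $\mathbf a$. If in addition $y^1,\dots,y^j\in C_q$, then
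\begin{equation}\label{eq:count}
|\Sigma_q(x)|=|\Sigma_q(y^1)|+\dots+|\Sigma_q(y^j)|.
\end{equation}
This follows by induction on the construction. In case (ii) the point $\phi_{0u}(y^1)=\phi_{1u'}(y^{j+1})$ lies in $J_q\subset C_q$ and has $|\Sigma_q(y^1)|+|\Sigma_q(y^{j+1})|$ expansions.

Our sufficient condition is a version of the recurrent compact set criterion of Moreira and Yoccoz \cite{MY}.

\begin{proposition}\label{prop:suff}
Let $K\subset\R^{m-1}$ be a compact set whose interior contains the state of an $m$-pattern. Suppose that each $t\in K$ is sent into $\inte K$ by at least $M\geq1$ different $m$-words of length $n$. Then every $q'$ sufficiently close to $q$ belongs to $\B_m$ and satisfies $\hdim\U_{q'}^{(m)}\geq\frac{\log M}{n\log q'}$.
\end{proposition}

\begin{proof}
By compactness the hypotheses persist in nearby bases, so we may take $q'=q$. Starting from the state $t$ of the pattern and applying the hypothesis repeatedly, we obtain an $M$-ary tree of infinite concatenations $\mathbf w$ of $m$-words with $\pi_q(\partial\mathbf w)=t$. The points $y^i=\pi_q(w^i)$ lie in $\U_q\cap C_q$, so by \eqref{eq:count} each branch gives a point $x\in\U_q^{(m)}$.

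Two unique expansions which first differ at digit $l$ have values at least $|J_q|q^{1-l}$ apart. Hence branches which separate within $l$ generations give points at distance at least $cq^{-nl}$, for a constant $c>0$. The mass distribution principle completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\subsection{Proof outline}

Call a closed cube $K\subset\R^{j-1}$ a \emph{steering cube} if the following holds for every nonempty open set $O\subset\R^{j-1}$ and all $n\geq n(O)$: each $t\in K$ is sent into $O$ by some $j$-word of length $n$. The one-point space $\R^0$ is a steering cube. We construct steering cubes by induction on $j$.

If the $j$ components of a $j$-word agree on some stretch, then their digits there can be changed simultaneously without affecting the differences. This freedom can be used to keep a further word away from the switch region. A small density of such stretches is enough, but it has to be supplied by the first $j$ words.

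In Subsection \ref{sub:follow} we show that, given a steering cube, we can follow any family of $j$-words of sufficient entropy for all but a small proportion of the time. In Subsection \ref{sub:cover} we show that the new word can then be found, despite the interruptions. Subsection \ref{sub:add} combines these facts. The stretches used at one stage are not needed at the next, apart from rare interruptions. Their cost therefore does not accumulate, and this is what gives the order $1/m$.

\subsection{Following a prescribed family of words}\label{sub:follow}

In this subsection $j\geq2$ and $s=j-1$. We assume that $q$ satisfies Lemma \ref{lem:det} and that Theorem \ref{thm:EK} holds for all the ratios $q^{-N}$. The symmetric group acts on $\R^s\cong\R^j/\R(1,\dots,1)$. This action is irreducible and preserves an inner product.

A set $\M$ of $j$-words of length $N$ is \emph{large} if it is invariant under permutations of the components and $H(\M)>sN\log q$. Here $H(\M)$ is the entropy of $\partial\mathbf w$ for $\mathbf w$ uniform in $\M$.

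\begin{lemma}\label{lem:ac}
Let $\M$ be large and let $\mathbf u$ be a $j$-word. For all large $l$, the self-similar measure given by $\partial\mathbf w$, with $\mathbf w$ uniform in $\mathbf u\M^l$, is absolutely continuous.
\end{lemma}

\begin{proof}
We use the convolution argument of \cite{Shm14}. Up to translation the measure is $\nu'*\nu''$, where $\nu'$ comes from the first $l-1$ factors $\M$ in each period and $\nu''$ from the last. Both measures are invariant under the symmetric group.

Write $\nu'=\sum_bP_b\,\phi_b\nu'$, the sum being over distinct words $b$. By invariance we may replace $\phi_b$ by $\phi_b\circ\sigma_b$ for any permutations $\sigma_b$, and we choose these to generate the group. The composition indexed by $(b_1,b_2,\ldots,b_n)$ maps $0$ to the value of the word $b_1(\sigma_{b_1}b_2)\cdots$. These words are distinct, so their values are exponentially separated by the one-dimensional case of Lemma \ref{lem:det}. As $H(P)=(l-1)H(\M)$, Theorem \ref{thm:H} gives $\dim\nu'=s$ for large $l$.

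By irreducibility, the differences of the translation parts defining $\nu''$ span $\R^s$. So for each $\xi$ one of them, $v$, has $|\xi\cdot v|\geq c|\xi|$, where $c>0$ is a constant. If $c$ is small and $\rho$ is the ratio of $\nu''$, then Theorem \ref{thm:EK} gives
$$|\widehat{\nu''}(\xi)|^2\leq\prod_{i\geq0}\bigl(1-c\sin^2(\pi\rho^i\xi\cdot v)\bigr)=O(|\xi|^{-\gamma})$$
for some $\gamma\in(0,1)$. Finally, $\nu'$ is an increasing limit of restrictions with finite $(s-\gamma)$-energy, and the convolution of each of these with $\nu''$ has a square integrable Fourier transform.
\end{proof}

\begin{proposition}\label{prop:follow}
Let $K\subset\R^s$ be a steering cube, let $\M$ be a large set of $j$-words of length $N$, and put $\Lambda=|\M|q^{-sN}$. For every $\eta\in(0,1)$ there is $n$ such that each $t\in K$ is sent into $\inte K$ by at least $\Lambda^{(1-\eta)n}$ different $j$-words of length $nN$. Each of these can be taken to be a concatenation of $j$-words with lengths divisible by $N$, at least $(1-\eta)n$ of which belong to $\M$.
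\end{proposition}

\begin{proof}
Put $\epsilon=\eta/4$. We write $|Q|$ for the side of a cube $Q$, and $\frac12Q$, $\frac14Q$ for the concentric cubes of half and a quarter of that side.

\emph{Step 1: states from which $\M$ can be followed.} A sufficiently long $j$-word $\mathbf u$ which sends the centre of $K$ into $K$ satisfies $\phi_{\mathbf u}([-2,2]^s)\subset\frac14K$. Fix one with length divisible by $N$. Let $\M'=\mathbf u\M^l$, and let $N'$ be the length of its elements. We take $l$ so large that Lemma \ref{lem:ac} applies, $\mathbf u$ has length at most $\epsilon N'$, and $|\M'|q^{-sN'}\geq\Lambda^{(1-\epsilon)N'/N}$.

The measure in Lemma \ref{lem:ac} is supported in $\frac14K$. By the Lebesgue differentiation theorem there are $c>0$ and a set $A\subset\frac14K$ with $\Leb(A)>0$ such that, for $t\in A$ and $n\geq1$, this measure gives mass at least $cq^{-snN'}$ to the cube with centre $t$ and side $\frac14|K|q^{-nN'}$. Consequently
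\begin{equation}\label{eq:many}
\text{each $t\in A$ is sent into $\tfrac12K$ by at least $c\Lambda^{(1-\epsilon)nN'/N}$ elements of $(\M')^n$.}
\end{equation}
Define $\kappa$ by $\kappa^\epsilon=8\cdot16^s$, and choose a cube $B\subset K$ with $\Leb(B\setminus A)\leq8^{-s}\kappa^{-1}\Leb(B)$.

\emph{Step 2: prefixes in general position.} Let $\Omega$ be the set of points which some $j$-word sends into $\inte K$. It is open and contains $K$. It is also invariant under permutations, because the steering property passes to permuted copies of $K$. A \emph{fork} is a pair $\mathbf w,\mathbf w'$ of $j$-words of equal length with $\partial\mathbf w\neq\partial\mathbf w'$ and $\phi_{\mathbf w}(\Omega)\cap\phi_{\mathbf w'}(\Omega)\neq\emptyset$. Its \emph{direction} is the first difference of $\partial\mathbf w$ and $\partial\mathbf w'$. Forks exist, since a point of $K$ can be sent into two disjoint open subsets of $K$ by words of equal length. By irreducibility there are forks whose directions $v_1,\dots,v_s$ form a basis.

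From any $t\in K$ we can move into $\phi_{\mathbf w}(\Omega)\cap\phi_{\mathbf w'}(\Omega)$, use either word of the fork, and return to $\inte K$. Do this $rs$ times, cycling through $v_1,\dots,v_s$, where $r$ will be chosen in Step 4. This produces $2^{rs}$ words. They also work near $t$, so by compactness their lengths may be taken to be bounded over $K$. Extending them, we obtain a multiple $n_1$ of $N$ and, for each $t\in K$, a set of $2^{rs}$ \emph{prefixes} of length $n_1$ which send $t$ into $\frac12B$.

For a degenerate family, some $v_i$ is not a first difference. Hence the words of a degenerate family begin with at most a proportion $2^{-r}$ of the prefixes of any given $t$.

\emph{Step 3: a Markov chain.} Divide $K$ into congruent cubes $Q'$ with $\frac18|B|\leq q^{n_1}|Q'|\leq\frac14|B|$, and give each $Q'$ the prefixes of its centre. They send all of $Q'$ into $B$. Let $n_*=n_1+n_2N'$ with $n_2$ large, and put $\rho=q^{-n_*}$. Subdivide further into congruent cubes $Q$ with $\frac1{16}|K|\rho\leq|Q|\leq\frac18|K|\rho$. The number $Z_0$ of these cubes lies between $8^s\rho^{-s}$ and $16^s\rho^{-s}$.

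Let $Q\subset Q'$ and let $\mathbf v$ be a prefix of $Q'$. Call $(Q,\mathbf v)$ \emph{good} if $\phi_{\mathbf v}^{-1}(Q)$ meets $A$. In that case fix a point of the intersection, and attach to the pair the words of $(\M')^{n_2}$ given by \eqref{eq:many}. Otherwise attach a single $j$-word of length $n_2N'$ which sends the centre of $\phi_{\mathbf v}^{-1}(Q)$ into $\frac12K$. In both cases $\mathbf v$ followed by an attached word sends all of $Q$ into $\inte K$. For large $n_2$ we have $n_1\leq\epsilon n_*$, and each good pair has at least $\Lambda^{(1-2\epsilon)n_*/N}$ attached words. By the choice of $B$, the proportion of pairs which are not good is at most $1/\kappa$.

The chain moves as follows. At $t\in K$ take a cube $Q\ni t$, by a fixed rule on boundaries. Choose a prefix $\mathbf v$ uniformly, then an attached word $\mathbf w$ uniformly, and move to $\phi_{\mathbf{vw}}^{-1}(t)$. Let $X_n$ be the number of the first $n$ steps at which the pair is not good.

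\emph{Step 4: most steps are good, from every starting point.} Let $\mathcal A$ be the family of words $\partial(\mathbf{vw})$, indexed by the triples $(Q,\mathbf v,\mathbf w)$. Weight each triple by its transition probability, multiplied by $\kappa$ if $(Q,\mathbf v)$ is not good. The total weight $Z$ lies in $[Z_0,2Z_0]$. Let $P$ be the normalised weights and $\nu$ their self-similar measure.

Let $\mathcal A'$ be as in Lemma \ref{lem:frostman}. Since $Q\subset\phi_{\mathbf{vw}}(K)$, the triples in $\mathcal A'$ involve at most $C_1\rho^{k-s}$ cubes, where $C_1$ depends only on $K$ and $s$. Step 2 gives $P(\mathcal A')\leq C_1\kappa2^{-r}\rho^k$. We choose $r$ with $2^r\geq C_1\kappa$, so that Lemma \ref{lem:frostman} applies. Every path of $n$ steps from $t$ has value within $O(\rho^n)$ of $t$. Therefore, uniformly in $t\in K$,
$$\mathbb E\,\kappa^{X_n}\leq Z^n\nu(B(t,C\rho^n))=O(Z^n2^n\rho^{sn})=O((4\cdot16^s)^n).$$
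For large $n$ it follows that $X_n\leq\epsilon n$ with probability at least $\frac12$. A path with $X_n\leq\epsilon n$ has probability at most $\Lambda^{-(1-3\epsilon)nn_*/N}$, and factors from $\M$ fill all but a proportion $3\epsilon$ of its length. These paths give the required words.
\end{proof}

\subsection{A covering result on the line}\label{sub:cover}

Let $N,T\geq2$, let $\W\subset\{0,1\}^N$, and put $L=N+3T+6$ and $\rho=q^{-L}$. Let $\mathcal T$ be the set of concatenations of $T$ words from $\{0,1\}^3\setminus\{000,111\}$. Define two sets of words of length $L$ by
\begin{align*}
\D&=\{w\,01\,(e-e')\,01\,00:w\in\W,\ e,e'\in\mathcal T\},\\
\D^+&=\{w\,01\,(e-e')\,01\,b:w\in\W,\ e,e'\in\mathcal T,\ b\in\{01,10\}\}.
\end{align*}
The differences of two nonconstant triples are the $12$ triples containing both signs and the $7$ triples with at most one nonzero entry. Hence $|\D|=19^T|\W|$.

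\begin{proposition}\label{prop:cover}
For almost every $q$ with $|\D|>q^L$ there are $\eta>0$, $n_0\geq1$ and a nonempty open interval $J$ with the following property. If $E$ is a set of integers greater than $n_0$ with $|E\cap[1,n]|\leq\eta n$ for all $n$, then every $t\in J$ can be written as
$$t=\sum_{i\geq1,\ i\notin E}\rho^{i-1}\pi_q(d_i),\qquad d_i\in\D^+.$$
\end{proposition}

We will have $|\D|$ only slightly larger than $q^L$ on the exponential scale. The familiar way of producing a continuous density, by convolving two measures of full dimension as in \cite{Sol,Shm19}, is then not available. Instead we show that a failure of smoothness determines $q$ very accurately, in the spirit of the Erd\H{o}s--Kahane argument.

Let $\nu_n^E$ and $\mu_n^E$ be the laws of $\sum_{i\leq n,\,i\notin E}\rho^{i-1}\pi_q(d_i)$ when the $d_i$ are independent and uniform in $\D$ and in $\D^+$ respectively. Fix a real Schwartz function $\varphi$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Write $f_r(y)=r^{-1}f(y/r)$ and put $\psi=\varphi-\varphi_2$. The spectrum of $\psi$ lies in $\{\frac12\leq|\xi|\leq2\}$.

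\begin{lemma}\label{lem:decay}
For almost every $q$ with $|\D|>q^L$ there is $\eta>0$ such that, for all large $n$,
\begin{equation}\label{eq:decay}
\|\mu_n^E*\psi_r\|_\infty\leq e^{-\eta n}
\end{equation}
whenever $r\in[\rho^n,\rho^{n-1})$ is a power of $2$ and $E\subset\{1,\dots,n\}$ has $|E|\leq\eta n$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
Let $\mu^E$ be the law of the infinite sum. Since $\varphi_r=\varphi_{2r}+\psi_r$, Lemma \ref{lem:decay} shows that $\mu^E*\varphi_r$ converges uniformly as $r\to0$ along powers of $2$, at a rate independent of $E$. So $\mu^E$ has a continuous density $f^E$, and $f^E\to f^\emptyset$ uniformly as $\min E\to\infty$. Take $J$ to be an interval on which $f^\emptyset$ is bounded away from zero. For $n_0$ large, $J$ lies in the support of $\mu^E$.
\end{proof}

To prove Lemma \ref{lem:decay} we use the Hilbert norm $\|g\|^2=\int g(y)^2(1+y^2)^{-8}\,dy$ on real functions, and the translations $T_hg=g(\cdot+h)$. We have $\|T_hg\|\leq C(1+|h|)^8\|g\|$ and $\|T_h\psi\|\asymp(1+|h|)^{-8}$. If $g$ is a Schwartz function with spectrum in $\{\frac12\leq|\xi|\leq2\}$, then
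\begin{equation}\label{eq:bern}
|g(0)|\leq C\|g\|,\qquad\|T_hg-g\|\leq C|h|\|g\|,\qquad\|T_hg-\alpha g\|\geq c|h|\|g\|
\end{equation}
for $|h|\leq\frac18$ and all $\alpha\in\R$, with absolute constants $c,C>0$. To see this, let $\chi$ be a smooth function supported in $\{\frac14\leq|\xi|\leq3\}$ and equal to $1$ on $\{\frac12\leq|\xi|\leq2\}$. On the support of $\chi$ we have $|e^{2\pi ih\xi}-\alpha|\geq|\sin2\pi h\xi|\geq c|h|$. So the multipliers $\chi$, $\chi\,(e^{2\pi ih\xi}-1)/h$ and $h\chi/(e^{2\pi ih\xi}-\alpha)$ have derivatives of each order bounded uniformly in $h$ and $\alpha$. Their kernels decay rapidly, which gives \eqref{eq:bern}.

\begin{proof}[Proof of Lemma \ref{lem:decay}]
We use $z=1/q$ as the parameter and put $\Lambda=|\D|\rho$. We may restrict to $\Lambda\geq\Lambda_0$ for a fixed $\Lambda_0>1$. Implied constants depend only on $L$ and $\Lambda_0$. We choose, in this order, a small $\zeta>0$, a large integer $\ell\geq1/\zeta$, a small $\kappa\leq\zeta/(2\ell)$, and a small $\eta>0$. Throughout, $n$ is large in terms of all of these.

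Lemma \ref{lem:frostman} applies to the uniform weights on $\D$, because for $s=1$ a degenerate family contains only one word. As $\ell$ can be arbitrarily large, it therefore suffices to consider parameters with the following property:
\begin{equation}\label{eq:local}
\text{for $l\geq\ell$, at most $(\Lambda e^\zeta)^l$ words of $\D^l$ have values in any interval of length $6\rho^l$.}
\end{equation}
Call such a parameter \emph{$n$-bad} if \eqref{eq:decay} fails for some $r$ and $E$, although at most $\Lambda^ne^{\eta n}$ words of $\D^n$ have values in any interval of length $\rho^n$. For almost every $z$ the last condition holds for all large $n$, again by Lemma \ref{lem:frostman}. By the Borel--Cantelli lemma it suffices to show that the $n$-bad parameters have measure at most $2^{-n}e^{O(\zeta n)}$.

\emph{Step 1: many large values.} Let $z$ be $n$-bad, with corresponding $r$ and $E$. Then $\|\nu_n^E*\psi_r\|_\infty\leq e^{O(\eta n)}$. The measure $\mu_n^E$ is an average of $2^{n-|E|}$ translates of $\nu_n^E$, and the translations are separated by a constant multiple of $r$. So there are at least $2^ne^{-O(\eta n)}$ points $t$, at mutual distance greater than $r$, with
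\begin{equation}\label{eq:large}
|\nu_n^E*\psi_r(t)|\geq\tfrac12e^{-\eta n}.
\end{equation}

\emph{Step 2: a random leaf.} Fix one such $t$. Consider the tree of depth $n$ whose nodes at level $i$ are the words of $i$ blocks, the $l$th block being in $\D$ if $l\notin E$ and equal to $0^L$ if $l\in E$. The counting bounds above also hold in this tree, since replacing the zero blocks by a fixed element of $\D$ only translates the values. For a leaf $x$ and a node $v$ put
$$y_x=\frac{t-\pi_q(x)}r,\qquad g_x=T_{y_x}\psi,\qquad g_v=\sum_{x\text{ below }v}g_x.$$
Define weights by $\omega_x=\|g_x\|$ for leaves, and otherwise by
$$\omega_v=\max\Bigl\{\|g_v\|,\ e^{-\kappa}\sum_{u\text{ child of }v}\omega_u\Bigr\}.$$
Thus $e^{-\kappa}\sum\omega_u\leq\omega_v\leq\sum\omega_u$. Call $v$ a \emph{record} if $\omega_v=\|g_v\|$. By \eqref{eq:large} and \eqref{eq:bern}, the root has weight $\omega_\emptyset\geq\Lambda^ne^{-O(\eta n)}$. Also $\sum_x\omega_x=O(\Lambda^ne^{\eta n})$, and the leaves with $|y_x|>e^{\zeta n}$ contribute $O(\Lambda^ne^{\eta n-7\zeta n})$ to this sum.

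Descend from the root, choosing each child with probability proportional to its weight. If $k(x)$ ancestors of the leaf $x$ are not records, then
\begin{equation}\label{eq:prob}
\mathbb P(x)\leq e^{-\kappa k(x)}\omega_x/\omega_\emptyset\leq\Lambda^{-n}e^{O(\eta n)}.
\end{equation}
So with probability $1-o(1)$ we have $k(x)\leq\kappa n$ and $|y_x|\leq e^{\zeta n}$.

The \emph{checkpoints} are the multiples of $2\ell$ in $[0,(1-5\zeta)n-2\ell]$. Let $v$ be a node at a checkpoint $i$, and call its descendants at level $i+2\ell$ its \emph{successors}. A successor $u$ is \emph{heavy} if $\omega_u\geq c_0\omega_v$, where $c_0=\zeta|\D|^{-2\ell}/10$. It is \emph{near} if $|t-\pi_q(u)|\leq3\rho^{i+2\ell}$. Call $v$ \emph{rigid} if it is a record and has two heavy near successors which separate within the first $\ell$ levels below $v$.

If $|y_x|\leq e^{\zeta n}$, then every successor on the path to $x$ is near. Since $\mathbb P(u\mid v)\leq\omega_u/\omega_v$, with probability at least $\frac9{10}$ all but $\zeta n/(2\ell)$ of the successors on the path are heavy. By \eqref{eq:local}, a node has at most $(\Lambda e^\zeta)^{2\ell}$ near successors, and a record which is not rigid has at most $(\Lambda e^\zeta)^\ell$ heavy near successors. Consider the leaves with $|y_x|\leq e^{\zeta n}$ whose path passes at least $C\zeta n/\ell$ times from a nonrigid record to a heavy successor. Their number is at most
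$$2^{n/(2\ell)}(\Lambda e^\zeta)^n\Lambda^{-C\zeta n}|\D|^{5\zeta n+2\ell}.$$
For a suitable $C=O(1)$, \eqref{eq:prob} shows that they have total probability $o(1)$.

Call a leaf $x$ \emph{good} if $|y_x|\leq e^{\zeta n}$ and its ancestors are rigid at all but $(C+1)\zeta n/\ell$ checkpoints. We have shown that the random leaf is good with probability at least $\frac12$. By \eqref{eq:prob} there are at least $\Lambda^ne^{-O(\eta n)}$ good leaves.

The \emph{certificate} of a good leaf $w$ is $(r,E,w,\lfloor y_w\rfloor,S)$, where $S$ is the set of checkpoints at which its ancestor is rigid. For fixed $z$, different points $t$ from Step 1 give different certificates. Hence an $n$-bad parameter has at least $2^n|\D|^nr\,e^{-O(\eta n)}$ certificates with the same $r$. The number of possible certificates with this $r$ is at most $|\D|^ne^{O(\zeta n)}$.

\emph{Step 3: rigid nodes locate the parameter.} Suppose that $(z,t)$ and $(z',t')$ give the same certificate, with $z\neq z'$. We use primes for quantities belonging to the second pair. Let $i\in S$ and put $\tau=|z-z'|\rho^i/r$. We claim that, for a small constant $\tau_1>0$ depending only on $L$,
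\begin{equation}\label{eq:rigid}
\tau\leq\tau_1\quad\Longrightarrow\quad\tau\leq2^{-(2\ell+1)L}\tau_1.
\end{equation}
Let $v$ be the ancestor of $w$ at level $i$, and put $g=g_v/\|g_v\|$. As $v$ is a record, its successors satisfy $\sum_u(\omega_u-\langle g_u,g\rangle)\leq(e^{2\ell\kappa}-1)\omega_v$. Each term is nonnegative, and $\|g_u-\omega_ug\|^2\leq2\omega_u(\omega_u-\langle g_u,g\rangle)$. The same holds for the second pair, with $g'=g'_v/\|g'_v\|$. Therefore
\begin{equation}\label{eq:parallel}
g_u=\omega_ug+O(\sqrt{\ell\kappa}\,\omega_v),\qquad g'_u=\omega'_ug'+O(\sqrt{\ell\kappa}\,\omega'_v),
\end{equation}
where errors are measured in $\|\cdot\|$.

We now compare $g'_u$ with $g_u$. For a node $x$ lying $l$ levels below $v$, let $F_x$ be the polynomial without constant term whose coefficients are the digits of $w-x$ in blocks $i+1,\dots,i+l$. Put $a_x=(\rho')^i(F_x(z')-F_x(z))/r$. This differs from the corresponding number for the parent of $x$ by $O(l\rho^l\tau)$. For a leaf $x$ below $v$ we have the identity
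$$y'_x=y_x+h_0+a_x+\beta(y_x-y_w),\qquad h_0=y'_w-y_w,\qquad\beta=(\rho'/\rho)^i-1.$$
Here $|h_0|<1$, and $|\beta|=O(n\rho^{n-i})=O(ne^{-5\zeta n})$.

The term containing $\beta$ is negligible. For the leaves with $|y_x|\leq|\beta|^{-1/2}$, deleting it causes a total error
$$O\Bigl((|\beta|^{1/2}+|\beta|e^{\zeta n})\sum_{x\text{ below }v}\omega_x\Bigr)=o(\omega_v),$$
by \eqref{eq:bern} and the bound $\sum\omega_x\leq e^{\kappa n}\omega_v$. For the remaining leaves the total error is $O(|\D|^{n-i}\beta^4)=O(n^4e^{-10\zeta n})$, because $|\D|\leq\rho^{-2}$. This is also $o(\omega_v)$, since $\omega_v\geq e^{-\kappa n}\omega_w\geq ce^{-9\zeta n}$.

Next we replace $a_x$ by $a_u$, one level at a time. The nodes $l$ levels below $u$ have total weight at most $e^{\kappa l}\omega_u$, so \eqref{eq:bern} gives
\begin{equation}\label{eq:shift}
g'_u=T_{h_0+a_u}g_u+O(\ell\rho^{2\ell}\tau\omega_u)+o(\omega_v)
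\end{equation}
for every successor $u$. Summing over $u$ shows that $\omega'_v=\|g'_v\|=O(\omega_v)$. For heavy $u$, \eqref{eq:parallel} and \eqref{eq:shift} now yield
$$T_{h_0+a_u}g=\frac{\omega'_u}{\omega_u}g'+O(\epsilon),\qquad\epsilon=\ell\rho^{2\ell}\tau+\sqrt{\ell\kappa}/c_0.$$
As $\epsilon$ is small, this forces $\omega'_u\asymp\omega_u$. Apply it to the two successors $u_1,u_2$ which make $v$ rigid, and put $h=a_{u_1}-a_{u_2}=O(\tau)$. We obtain $\|T_hg-\alpha g\|=O(\epsilon)$ for some real $\alpha$. By \eqref{eq:bern}, $|h|=O(\epsilon)$.

It remains to bound $|h|$ from below. Write $F_{u_1}(z)-F_{u_2}(z)=z^bF(z)$ with $F(0)\neq0$. Then $b\leq\ell L$, and $F(z)=O(\rho^\ell)$ because $u_1$ and $u_2$ are near. The coefficients of $F$ have modulus at most $2$, and at most $1$ outside the triples. Their sum over a triple has modulus at most $2$. Five consecutive positions either contain a whole triple or contain at most two positions in triples. So Lemma \ref{lem:trans} applies. For large $\ell$ it shows that the derivative of $z^bF(z)$ has modulus at least $c\rho^\ell$. As $|z-z'|=o(1)$, we get $|h|\geq c'\rho^\ell\tau$. Altogether
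$$\rho^\ell\tau=O\bigl(\ell\rho^{2\ell}\tau+\sqrt{\ell\kappa}/c_0\bigr).$$
For large $\ell$ the first term on the right can be absorbed. Choosing $\kappa$ small then gives \eqref{eq:rigid}.

\emph{Step 4: counting.} Fix a certificate, and let $\mathcal Z$ be the set of parameters which have it. Each of them satisfies $2^{-L}r^{i/n}\leq\rho^i\leq r^{i/n}$ for $i\leq n$. Put $\Delta_i=\tau_1r^{1-i/n}$. If $i\in S$, then by \eqref{eq:rigid} a subset of $\mathcal Z$ of diameter at most $\Delta_i$ has diameter at most $\Delta_{i-2\ell}$. At any other checkpoint such a subset can be split into $2^{2\ell L}$ sets of that diameter. At the last checkpoint $\Delta_i\geq e^{-O(\zeta n)}$, and only $O(\zeta n/\ell)$ checkpoints lie outside $S$. Working down to $i=0$, we cover $\mathcal Z$ by $e^{O(\zeta n)}$ intervals of length $r$.

For fixed $r$, the intervals obtained from all certificates have total length at most $|\D|^nr\,e^{O(\zeta n)}$. By Step 2 they cover each parameter which is $n$-bad for this $r$ at least $2^n|\D|^nr\,e^{-O(\eta n)}$ times. There are $O(n)$ values of $r$, so the $n$-bad parameters have measure at most $2^{-n}e^{O(\zeta n)}$.
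\end{proof}

\subsection{Adding an expansion}\label{sub:add}

We keep the notation of Subsection \ref{sub:cover}, with $\W=\W_N$. Let $\M_j$ be the set of $j$-tuples whose components have the form
$$w\,01\,(010)^T\,01\,01,\qquad w\in\W_N.$$
By Lemma \ref{lem:basic} these are $j$-words, and they remain so if $(010)^T$ is replaced by any element of $\mathcal T$.

\begin{proposition}\label{prop:step}
Let $q$ satisfy the assumptions of Subsection \ref{sub:follow} and the conclusion of Proposition \ref{prop:cover}. Suppose that $\R^{j-1}$ contains a steering cube $K$, and that either $j=1$ or $\M_j$ is large. Then $\R^j$ contains a steering cube.
\end{proposition}

\begin{proof}
Let $\eta$, $n_0$ and $J$ be given by Proposition \ref{prop:cover}, with $\eta<1$ and $J$ bounded. By Proposition \ref{prop:follow} there is $n_1$ such that each point of $K$ is sent into $K$ by a $j$-word of $n_1$ blocks of length $L$, all but $\eta n_1/2$ of which are factors from $\M_j$. For $j=1$ this is trivial. Fix $n_2\geq\max\{n_0,n_1\}$ with $\rho^{n_2}<|J|/10$, and fix $\mathbf u\in\M_j^{n_2}$.

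Let $O'\subset\R^{j-1}$ and $O''\subset\R$ be nonempty and open. Choose $t^*\in O''$ and $n_3$ with $[t^*-2\rho^{n_3},t^*+2\rho^{n_3}]\subset O''$. Let $t'\in\phi_{\mathbf u}(K)$ and let $n$ be large. We send $t'$ into $O'$ by a $j$-word of $n$ blocks, consisting of $\mathbf u$, then words of $n_1$ blocks as above, and finally a steering word whose length is bounded independently of $n$ and $t'$. Let $E$ consist of the indices of the blocks which are not among the factors from $\M_j$, together with $n+1,\dots,n+n_3$. For large $n$, the set $E$ satisfies the hypotheses of Proposition \ref{prop:cover}.

We now add a component. In the blocks indexed by $E$ it is a fixed forcing word. In any other block $i\leq n$ it is a forcing word $w\,01\,e\,01\,b$, with $w\in\W_N$, $e\in\mathcal T$ and $b\in\{01,10\}$. In that block we also replace $(010)^T$ by one and the same $e'\in\mathcal T$ in all the old components. This does not alter the differences between the old components. The new component minus the first has value
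$$c+\sum_{i\leq n,\ i\notin E}\rho^{i-1}\pi_q(d_i),$$
where $d_i=w\,01\,(e-e')\,01\,b$ can be any element of $\D^+$. The number $c$ does not depend on the $d_i$, and is within $2\rho^{n_2}$ of a number $c_*$ which depends only on $\mathbf u$.

Let $J'$ be the middle third of $J+c_*$ and let $t''\in J'$. For large $n$ we have $t''-c-\rho^nt^*\in J$. Represent this number by Proposition \ref{prop:cover}. The terms with $i>n$ contribute at most $2\rho^{n+n_3}$, so the terms with $i\leq n$ give a $(j+1)$-word which sends $(t',t'')$ into $O'\times O''$.

Thus any cube in $\phi_{\mathbf u}(K)\times J'$ has the steering property for lengths divisible by $L$. For the other lengths, steer into $\phi_{\mathbf v}(O'\times O'')$ and append $\mathbf v$, where $\mathbf v$ is a $(j+1)$-word of suitable length between $2$ and $L+1$.
\end{proof}

To apply Proposition \ref{prop:suff} we must also reach these cubes by patterns.

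\begin{lemma}\label{lem:reach}
The following holds for almost every $q$ and every $m$. If $\R^{j-1}$ contains a steering cube for each $j\leq m$, then the states of $m$-patterns are dense in $\R^{m-1}$.
\end{lemma}

\begin{proof}
We first show that for almost every $q$ the numbers
\begin{equation}\label{eq:birth}
q^n(\pi_q(u)-\pi_q(u')-1),\qquad u,u'\text{ safe of length }n,
\end{equation}
are dense in $\R$. Fix an open interval $O$ and any base $q_0$.

Iterating $t\mapsto q_0t-1$ from $t=1$, we enter $[-\frac23,\frac23]$ after some number $l\geq1$ of steps. As $b$ ranges over the differences of nonconstant triples, the number $b_1q_0^2+b_2q_0+b_3$ comes within $0.15$ of each integer in $[-5,5]$. So for $|t|\leq\frac23$ there is such a $b$ with $|\phi_b^{-1}(t)|\leq\frac23$. This gives sequences $u=1^l\cdots$ and $u'=0^l\cdots$, continuing with nonconstant triples, for which $G(q)=\pi_q(u)-\pi_q(u')-1$ vanishes at $q_0$. By Lemma \ref{lem:trans}, $G'(q_0)\neq0$.

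Truncate both sequences after $n-2\equiv l\pmod 3$ digits and append $01$. By Lemma \ref{lem:basic} the resulting words are safe in every base in $(1.97,2)$. At $q=q_0+\tau q_0^{-n}$ the number \eqref{eq:birth} equals $c_n+G'(q_0)\tau+o(1)$, uniformly for bounded $\tau$, where $(c_n)$ is bounded. It therefore lies in $O$ on an interval of bases of length at least $cq_0^{-n}$, within $Cq_0^{-n}$ of $q_0$. So the set of bases for which no number \eqref{eq:birth} lies in $O$ has no density point, and is null. Letting $O$ range over rational intervals proves the claim.

Now argue by induction on $j$. After operation (ii), the last coordinate of the new state is the number \eqref{eq:birth}. Once the appended words are fixed, the other coordinates are an invertible affine function of the old state. Hence density of the states of $j$-patterns implies density of the states of $(j+1)$-patterns.
\end{proof}

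\subsection{Proof of Theorem \ref{thm:A}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
There are only countably many choices of $N$, $T$ and $\W$. We may therefore assume that $q$ lies outside all the null sets excluded above. Let $d_q>1-\frac1{5m}$.

The set $\W_N$ is invariant under interchanging $0$ and $1$. So $j$ independent uniform elements of $\W_N$ agree at a given position with probability $2^{1-j}$. Their differences determine them at all the other positions. Hence
\begin{equation}\label{eq:entropy}
H(\M_j)=H(\W_N\times\dots\times\W_N)\geq j\log|\W_N|-2^{1-j}N\log2.
\end{equation}
Let $N,T\to\infty$ with $3T/L\to\frac1{2m}$. We have $\log2<1.03\log q$ and $\frac13\log19>1.4\log q$. Lemma \ref{lem:count} gives
$$\liminf\frac{\log|\D|}{L\log q}\geq\Bigl(1-\frac1{2m}\Bigr)d_q+\frac{1.4}{2m}>1.$$
For $2\leq j\leq m-1$, Lemma \ref{lem:count} and \eqref{eq:entropy} give
$$\liminf\frac{H(\M_j)}{L\log q}\geq j-\frac{0.7j}m-1.03\cdot2^{1-j}>j-1.$$
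Indeed, the subtracted terms add up to less than $0.47+0.52$ if $j=2$, and to less than $0.7+0.26$ if $j\geq3$. So we can fix $N$ and $T$ such that $|\D|>q^L$ and $\M_2,\dots,\M_{m-1}$ are large. By Proposition \ref{prop:step} there are steering cubes in $\R,\dots,\R^{m-1}$. Let $K$ be the last of these. By Lemma \ref{lem:reach}, its interior contains the state of an $m$-pattern.

Finally let $\delta>0$, and let $\M$ be the set of all $m$-words of length $N'$. Since $m(1-d_q)+1.03\cdot2^{1-m}<1$, the bound \eqref{eq:entropy} and Lemma \ref{lem:count} show that $\M$ is large when $N'$ is large. They also allow us to assume that
$$\log\bigl(|\M|q^{-(m-1)N'}\bigr)\geq(md_q-(m-1)-\delta)N'\log q.$$
Apply Proposition \ref{prop:follow} to $K$ and $\M$ with $\eta$ small, and then Proposition \ref{prop:suff}. Every $q'$ in a neighbourhood of $q$ belongs to $\B_m$ and satisfies $\hdim\U_{q'}^{(m)}\geq md_q-(m-1)-2\delta$. As $\delta$ was arbitrary, the theorem follows.
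\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

\begin{lemma}\label{lem:dq}
If $q\in(1.97,2)$, then $1-d_q<3(2-q)$.
\end{lemma}

\begin{proof}
Choose $k$ with $q_k<q\leq q_{k+1}$. Then $k\geq5$, as $q_5<1.97$. By \cite[Lemma 4]{GS}, every sequence without $k$ equal consecutive digits is a unique expansion in base $q$. These sequences form a subshift of entropy $\log q_{k-1}$, so $d_q\geq\log q_{k-1}/\log q$.

For $l\geq4$ we have $q_l>1.92$ and $2-q_l=q_l^{-l}$. Hence $(q_l/2)^l\geq1-\frac l2q_l^{-l}>\frac56$, and so $2^{-l}<2-q_l<1.2\cdot2^{-l}$. It follows that $2-q_{k-1}<4.8(2-q)$. Therefore
$$1-d_q\leq\frac{q-q_{k-1}}{q_{k-1}\log q}<\frac{3.8(2-q)}{1.92\cdot0.67}<3(2-q).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $m\geq3$ and $q\in(2-\frac1{15m},2)$. Then $q>1.97$, and Lemma \ref{lem:dq} gives $d_q>1-\frac1{5m}$ and $md_q-(m-1)>1-3m(2-q)$. By Theorem \ref{thm:A}, almost every such $q$ has an open neighbourhood in $\B_m\cap(2-\frac1{15m},2)$ on which $\hdim\U_{q'}^{(m)}>1-3m(2-q')$. The union of these neighbourhoods is the required set.
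\end{proof}

\end{document}
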